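\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{algorithmic}
\usepackage[section]{algorithm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\eps}{\varepsilon}

\title{Causation Entropy and the Critical Sample Size\\ of Causal Network Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal causation entropy principle identifies the causal parents of a node when entropies are known exactly. It does not say how much data is needed. We determine this amount, with its leading constant, for sparse random networks of $n$ nodes that follow arbitrary noisy rules on a finite alphabet. The data are a single trajectory from an arbitrary initial state, and we assume no stationarity, mixing or faithfulness. For almost every node, the critical length of the trajectory is $\log n/\kappa$, where $\kappa$ is the smallest causation entropy per parent that a group of parents contributes given the others. Below this length no method finds the parents, even if it is told the rules. Above it a model-free causation entropy algorithm does. A greedy version runs in nearly quadratic time and has an equally explicit guarantee. It finds the parents of most nodes from $O(\log n)$ samples when the rules are slightly perturbed at random. When every link is either activating or inhibiting, it leads to exact recovery of the whole network from $O(\log n)$ samples in nearly quadratic time.
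\end{abstract}

\section{Introduction}
In gene regulation, neuroscience and the study of social contagion, the states of many interacting units can be recorded while the links between them remain hidden. The recordings are usually short compared with the number of units. The practical question is therefore quantitative. How many time steps are needed to find the causal parents of a node, and can they be found without searching through all subsets of nodes?

Building on Granger causality~\cite{Granger} and transfer entropy~\cite{Schreiber}, Sun, Taylor and Bollt~\cite{STB} characterized the causal parents of a node, under a faithfulness assumption, as the smallest set of maximal causation entropy. From this they derived a greedy algorithm, oCSE. They asked that an inference method be model-free, computationally efficient and data efficient. Their theorems assume exact entropies, and their evidence for data efficiency is numerical. On random Gaussian networks they observed a critical sample size that grows with the degree, falls with the coupling strength, and hardly changes with the number of nodes. Later experiments on random Boolean networks also found slow growth~\cite{SAB}.

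Rigorous results on a single trajectory mainly concern two kinds of systems. For linear systems, logarithmically long trajectories suffice under stability and incoherence conditions~\cite{BIM}. Kang and Hajek~\cite{KH} computed converse bounds for the Gaussian model of~\cite{STB} and found a considerable gap between these bounds and the performance of oCSE. For Glauber dynamics, efficient algorithms exist without mixing assumptions~\cite{BGS,GMM,SWMM}. They rely on nodes updating one at a time, so they do not apply to the synchronous dynamics of~\cite{STB}. For other dynamics, information-theoretic bounds and approximate estimates of the required sample size appear in~\cite{Murphy,Recon}.

Much more is known when the inputs of a node are drawn afresh for each sample. Logarithmically many random transitions identify a Boolean network~\cite{AMK}. For independent and identically distributed inputs, the exact threshold for finding the relevant ones is given by conditional mutual informations~\cite{Malyutov,AS,SC}, and small random perturbations can make the search efficient~\cite{KST,CK}. In a network, however, the inputs are produced by the unknown system itself. The system may be bistable or oscillate, and its state can carry information about its own wiring. Local approximation by trees is rigorous over bounded times~\cite{LRW}, but a trajectory long enough for inference lets influence travel around the cycles of the network.

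In this paper we determine the critical sample size for sparse random networks with arbitrary noisy rules. Write $N_i$ for the causal parents of node $i$ and $C_{J\to i|K}$ for causation entropy. We prove that, for almost every node, the parents can be found from $T$ time steps if $T$ exceeds
\begin{equation}\label{eq:intro}
T_*(i)=\max_{\varnothing\ne J\subset N_i}\frac{|J|\log n}{C_{J\to i|N_i-J}},
\end{equation}
and cannot be found if $T$ falls short of it (Theorem~\ref{thm:main}). The form of~\eqref{eq:intro} is that of~\cite{Malyutov,AS,SC}. Our contribution is that it holds along one trajectory of a nonlinear system with feedback, and that it is attained without knowledge of the rules. The same theorem gives a threshold above which a search that adds $r$ nodes at a time succeeds, in time about $n^{r+1}$. For the greedy case $r=1$ this threshold is $O(\log n)$ for generic rules (Corollary~\ref{cor:two}). For sign-consistent rules we recover the entire network exactly (Theorem~\ref{thm:exact}). To our knowledge these are the first guarantees meeting all three requirements of~\cite{STB} for nonparametric synchronous dynamics observed along a single trajectory.

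\section{Random Network Dynamics and Causation Entropy}
Let $\X$ be a set of $q\ge2$ states and $\PP$ the set of probability vectors on $\X$. Fix $d\ge1$ and $\delta\in(0,1)$. A \emph{rule} is a transition kernel $\theta(y|x_1,\dots,x_d)$ on $\X$ whose entries are all at least $\delta/q$. Each node $i\in\{1,\dots,n\}$ has an in-degree $d_i\le d$ and a rule $\theta_i$ that does not depend on $x_a$ for $a>d_i$. The in-degrees and rules are arbitrary and may differ from node to node.

The \emph{wiring} is then drawn at random: the nodes $s_a(i)$, $1\le a\le d$, are independent and uniform. The causal parents of $i$ are $N_i=\{s_a(i):a\le d_i\}$. Given the past, the nodes update independently according to
\begin{equation}\label{eq:dyn}
X^{(i)}_{t+1}\sim\theta_i\big(\cdot\,\big|\,X^{(s_1(i))}_t,\dots,X^{(s_d(i))}_t\big).
\end{equation}
The initial state $X_0$ may depend on the rules and the wiring in any way. In particular, it may be stationary.

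\subsection{Problem and Conventions}
We observe $T+\lceil\sqrt T\rceil$ transitions, where $T=T_n\to\infty$, and must output estimates $\hat N_i$. Our algorithm knows only $d$, $q$ and $\delta$. The letters $c,C$ denote positive constants depending only on these three numbers. Logarithms are natural, $D(\cdot\|\cdot)$ is relative entropy, and $o(1)$ refers to $n\to\infty$.

Join each $i$ to $s_1(i),\dots,s_d(i)$ by undirected edges. We use three standard facts. For fixed $R$, the ball of radius $R$ about a node has bounded expected size. It is a tree with probability $1-o(1)$. Finally, the empirical second moment of the counts $|s_a^{-1}(j)|$ tends to $2$, so by the Cauchy--Schwarz inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:bias}
\frac1n\sum_i f(s_a(i))\le\Big(\frac3n\sum_jf(j)^2\Big)^{1/2}\quad\text{for all $a$ and all functions $f$.}
\end{equation}
The expected number of nodes with a repeated parent is bounded. We ignore these nodes until Section~\ref{sec:exact}.

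We also use the continuity of conditional entropy~\cite{Winter}. If $Y$ takes $q$ values and the law of $(Y,U)$ changes by at most $\tau$ in total variation, then $H(Y|U)$ changes by at most
\begin{equation}\label{eq:cont}
2\tau\log q+(1+\tau)\,h_2\big(\tau/(1+\tau)\big),
\end{equation}
whatever the range of $U$. Here $h_2$ is the binary entropy.

\subsection{Loss of Memory}
For $m_1,\dots,m_d\in\PP$, let $F_\theta(m_1,\dots,m_d)$ be the law of the output of the rule $\theta$ when its inputs are independent with these laws. Define $F:\PP^n\to\PP^n$ by
\[
(Fm)_i=F_{\theta_i}(m_{s_1(i)},\dots,m_{s_d(i)}).
\]
Suppose that~\eqref{eq:dyn} starts from the product law $m$ and that the ball of radius $t+1$ about $i$ is a tree. Then the parents of $i$ are independent at time $t$, with laws given by $F^tm$.

For a lag $l\ge1$ and $u\in\PP$, put $g_i(u)=(F^l(u,\dots,u))_i$. This vector depends only on $u$ and on the rules of the nearby ancestors of $i$. Its entries are at least $\delta/q$, and $\|g_i(u)-g_i(u')\|_1\le d^l\|u-u'\|_1$. Write $\overline m=n^{-1}\sum_im_i$. The one fact we need about the dynamics is that the distant past acts on most nodes only through this average.

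\begin{proposition}[Loss of memory]\label{prop:memory}
For all $l\ge1$ and $\eta>0$ there is $L_0=L_0(l,\eta,d,q,\delta)\ge l$ such that, with probability $1-o(1)$ over the wiring,
\[
\frac1n\sum_i\big\|(F^tm)_i-g_i\big(\overline{F^{t-l}m}\big)\big\|_2^2\le(1-\delta)^l+\eta
\qquad\text{for all $m\in\PP^n$ and all $t\ge L_0$.}
\]
\end{proposition}

The proof is given in Appendix~\ref{app:A}. The statement is in the spirit of the annealed approximation of Derrida and Pomeau~\cite{DP,MS}. Long-time results for one particular rule, the threshold contact process, were proved in~\cite{CD}.

\subsection{Causation Entropy Conditioned on the Density}
Let $\hat u_t\in\PP$ be the empirical distribution of the $n$ node states at time $t$. Proposition~\ref{prop:memory} suggests conditioning on $\hat u_{t-l}$. Partition $\mathbb R^q$ into cubes of side $h$, using a grid with an independent uniform offset. In each cube that meets $\PP$, fix a point of $\PP$. Let $z_t$ be the point of the cube containing $\hat u_{\max(t-l,0)}$. It is observable and takes at most $(2+1/h)^q$ values.

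\begin{definition}[Local law and causation entropy]\label{def:cse}
The \emph{local law} $P_i$ is obtained as follows. Pick $t$ uniformly from $\{0,\dots,T-1\}$ and put $z=z_t$. Draw independent inputs $\xi_j\sim g_j(z)$, $j\in N_i$, and then draw $Y\sim\theta_i(\cdot|\xi)$. For $J,K\subset N_i$, set
\[
H_i(K)=H(Y|\xi_K,z),\qquad C_{J\to i|K}=H_i(K)-H_i(K\cup J).
\]
For $1\le r\le d$, set
\begin{equation}\label{eq:kappa}
\kappa_r(i)=\min_{K\subsetneq N_i}\ \max_{\substack{B\subset N_i-K\\1\le|B|\le r}}\frac{C_{B\to i|K}}{|B|},
\end{equation}
with $\kappa_r(i)=\infty$ if $N_i=\varnothing$.
\end{definition}

Thus $\kappa_r(i)$ is the gain per added parent that is always available to a search adding at most $r$ nodes at a time. Lemma~\ref{lem:est} will show that $P_i$ is close to the empirical law of the data. So $C_{J\to i|K}$ is the causation entropy of~\cite{STB}, averaged along the trajectory and conditioned on the density.

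\begin{lemma}[Basic properties of the rates]\label{lem:basic}
The following hold.
\begin{enumerate}[(a)]
\item (Full search) $\kappa_1(i)\le\dots\le\kappa_d(i)=\min_{\varnothing\ne J\subset N_i}C_{J\to i|N_i-J}/|J|$.
\item (Greedy search) $\kappa_1(i)\ge\min_{j\in N_i}C_{j\to i|\varnothing}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Monotonicity in $r$ is clear. Let $\mu$ be the minimum in (a), attained at $J$. Choosing $B=N_i-K$ in~\eqref{eq:kappa} gives $\kappa_d\ge\mu$. Conversely, for $K=N_i-J$ and $B\subset J$,
\[
C_{B\to i|K}=C_{J\to i|K}-C_{(J-B)\to i|K\cup B}\le\mu|J|-\mu|J-B|=\mu|B|.
\]
To prove (b), note that the inputs are independent given $z$. Hence, for $j\notin K$, we have $I(Y;\xi_j|\xi_K,z)=I(Y,\xi_K;\xi_j|z)\ge I(Y;\xi_j|z)$.
\end{proof}

\subsection{Estimation from a Single Trajectory}
For any set $K$ of nodes, let $\hat H_i(K)$ be the empirical conditional entropy of $X^{(i)}_{t+1}$ given $(X^{(K)}_t,z_t)$ over $0\le t<T$. Put $M=\lceil\log T\rceil$.

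If a ball about $i$ is a tree, deleting $i$ splits it into \emph{branches}. Let $A(K)$ be the set of parents of $i$ whose branch meets $K$. The next lemma says that a nearby node is worth at most one parent, and that a distant node is worth at most $(\log n)/T$.

\begin{lemma}[Empirical entropies]\label{lem:est}
For every $\eps>0$ there are $l$, $h$ and $R$, depending only on $\eps,d,q,\delta$, such that all nodes $i$ outside an expected fraction $\eps+o(1)$ have the following properties.
\begin{enumerate}[(a)]
\item (Locality) The ball of radius $R$ about $i$ is a tree, and its node set has at most $M$ subsets.
\item (Parents) The empirical law of $(z_t,X_t^{(N_i)},X^{(i)}_{t+1})$, $0\le t<T$, is within $\eps$ of $P_i$ in total variation. Moreover, $|\hat H_i(K)-H_i(K)|\le\eps$ for all $K\subset N_i$.
\item (Competitors) If $|K|\le d$ and $K$ has $f$ nodes outside the ball, then
\[
\hat H_i(K)\ge H_i(A(K))-\frac{f\log n}{T}-\eps .
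\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta>0$ be small. Choose $l$ with $(1-\delta)^l\le\eta$ and $h$ with $qhd^l\le\eta$. Take $L_0$ from Proposition~\ref{prop:memory}, and put $L=\lceil L_0/\eta\rceil$ and $R=2L$. Part (a) holds for all but $o(n)$ nodes in expectation, because $M\to\infty$.

Divide time into blocks $bL\le t<(b+1)L$. In block $b$, let $m(t)$ be the result of applying $F^{t-bL}$ to the point masses at $X_{bL}$. If $t-bL\ge L_0$, let $z'_t$ be the grid point assigned to $\overline{m(t-l)}$. Otherwise give $z'_t$ a fixed value. Both $m(t)$ and $z'_t$ are determined at the start of the block. Define
\[
\beta=\frac1T\,\big|\{t<T:z_t\ne z'_t\}\big|,\qquad
\alpha_i=\frac1T\sum_{t<T}\sum_{j\in N_i}\|m_j(t)-g_j(z'_t)\|_1 .
\]
Given $X_{bL}$, a node with a tree ball has law $m_j(t)$ at time $t$, and nodes at distance more than $R$ are independent throughout the block. Chebyshev's inequality gives $\E\|\hat u_t-\overline{m(t)}\|_1=o(1)$, uniformly in $t$. The random grid separates two points with probability at most their $\ell_1$ distance divided by $h$. The first $L_0$ times of the blocks form a fraction at most $\eta+o(1)$ of all times. Hence $\E\beta\le\eta+o(1)$.

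Proposition~\ref{prop:memory}, inequality~\eqref{eq:bias} and the Lipschitz bound on $g_j$ give $\E\,n^{-1}\sum_i\alpha_i\le C\sqrt\eta+o(1)$. Therefore
\begin{equation}\label{eq:small}
\alpha_i+\beta\le\eta^{1/4}
\end{equation}
outside an expected fraction $C\eta^{1/4}+o(1)$ of the nodes.

Now condition on the wiring and the grid, and fix a node $i$ satisfying (a). Write $Y_t=X^{(i)}_t$. Define $P'_i$ like $P_i$, but with $z=z'_t$ and $\xi_j\sim m_j(t)$. As laws of $(t,z,\xi,Y)$, the two differ by at most $\alpha_i+\beta$ in total variation.

To prove (b), note that given the history up to time $bL$, the pair $(X^{(N_i)}_t,Y_{t+1})$ has the law prescribed by $P_i'$ at time $t$. Apply the law of large numbers for martingales to the block sums. It shows that the distance between the empirical law of $(z'_t,X^{(N_i)}_t,Y_{t+1})$ and $P'_i$ tends to zero in probability. Replacing $z'_t$ by $z_t$ changes the empirical law by at most $\beta$. Part (b) follows from~\eqref{eq:small} and~\eqref{eq:cont} when $\eta$ is small.

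To prove (c), fix $K$ and write $A=A(K)$. For $t$ in block $b$, let $\mathcal G_t$ be generated by the history up to time $bL$ and by the states of the nodes in $K\cup A\cup\{i\}$ up to time $t$. We claim that given $\mathcal G_t$, the states $X^{(j)}_t$, $j\in N_i-A$, are independent with laws $m_j(t)$.

Realize each update in~\eqref{eq:dyn} by an independent noise variable. Then $X^{(j)}_t$ is a function of $X_{bL}$ and of the noise used by the $k$th ancestors $v$ of $j$ at time $t-k$, for $0\le k<t-bL$. By time $t$, this noise can affect only nodes within distance $k$ of $v$. Since $v$ is at distance $k+1$ from $i$, all such nodes lie in the branch of $j$. That branch contains no node of $K\cup A\cup\{i\}$ and no other parent. This proves the claim.

It follows that the law of $Y_{t+1}$ given $\mathcal G_t$ is $p_t(\cdot|X^{(A)}_t)$, the conditional law of $Y$ given $\xi_A$ and $t$ under $P'_i$. Thus, for every fixed kernel $Q$,
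\[
\E\prod_{t<T}\frac{Q(Y_{t+1}|X^{(K)}_t,z'_t)}{p_t(Y_{t+1}|X^{(A)}_t)}=1 .
\]
Let $\hat H'_i(K)$ be defined like $\hat H_i(K)$, with $z'_t$ in place of $z_t$. Then $T\hat H'_i(K)$ is the minimum over $Q$ of $-\sum_t\log Q(Y_{t+1}|X^{(K)}_t,z'_t)$. The minimum is attained at the empirical conditional law, which has $T^{O(1)}$ possible values. By Markov's inequality,
\[
\hat H'_i(K)\ge-\frac1T\sum_{t<T}\log p_t(Y_{t+1}|X^{(A)}_t)-\frac{f\log n}T-\eta
\]
except with probability $T^{O(1)}n^{-f}e^{-\eta T}$. At most $Mn^f$ sets $K$ have $f$ nodes outside the ball. So the inequality holds for all $K$ with $|K|\le d$ simultaneously, with probability $1-o(1)$.

By the martingale law of large numbers, for each of the at most $2^d$ sets $A$ the first term on the right is within $o(1)$, in probability, of $H(Y|\xi_A,t)$ under $P'_i$. Under $P_i$, this conditional entropy equals $H_i(A)$. Finally, \eqref{eq:cont} and~\eqref{eq:small} bound both the error in passing from $P'_i$ to $P_i$ and the error in passing from $\hat H'_i$ to $\hat H_i$. Part (c) follows for small $\eta$.
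\end{proof}

Choosing among a few candidate sets is easier, and needs no assumption on the wiring. Let $\tilde H_i(K)$ be the empirical conditional entropy of $X^{(i)}_{t+1}$ given $X^{(K)}_t$ over $S$ consecutive transitions. A parent has \emph{influence at least $w$} if, for some setting of the other inputs, changing its state moves the output law by at least $w$ in total variation.

\begin{lemma}[Comparison with the true parents]\label{lem:select}
Let $K$, with $|K|\le d$, be chosen before the $S$ transitions, and let $0<\tau<1$. Given the past, the following hold with probability at least $1-Ce^{-c\tau^2S}$.
\begin{enumerate}[(a)]
\item (No spurious gain) $\tilde H_i(K)\ge\tilde H_i(N_i)-C\tau$.
\item (Missing parent) If $K$ omits a parent of influence at least $w$, then $\tilde H_i(K)\ge\tilde H_i(N_i)+cw^2-C\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each step, every pattern of states on $K\cup N_i$ has conditional probability at least $(\delta/q)^{2d}$. By Azuma's inequality, with the stated probability, every pattern has frequency at least $c$, and the empirical law of the next state of $i$ given the pattern is within $\tau$ of the law given by $\theta_i$. Hence $\tilde H_i(N_i)-\tilde H_i(K\cup N_i)\le C\tau$. Since $\tilde H_i(K)\ge\tilde H_i(K\cup N_i)$, part (a) follows.

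In case (b), there are two patterns that agree on $K$ and whose empirical output laws are at distance at least $w-2\tau$. Pinsker's inequality gives $\tilde H_i(K)-\tilde H_i(K\cup N_i)\ge cw^2-C\tau$.
\end{proof}

\subsection{Computational Causal Network Inference}
As in~\cite{STB}, inference has a discovery step and a removal step. Algorithm~\ref{alg:1} grows a short list of candidate sets. Algorithm~\ref{alg:2} uses the remaining data to pick the smallest candidate whose causation entropy is essentially maximal.

\begin{algorithm}[ht]
\caption{\bf Discovery of Candidate Sets}\label{alg:1}
\begin{algorithmic}[1]
\REQUIRE Node $i$, step size $r$, the first $T$ transitions
\STATE $\KK\gets\{\varnothing\}$
\FOR{$d$ rounds}
\FOR{each $K$ in $\KK$ at the start of the round and each $k\le\min(r,d-|K|)$, $k\ge1$}
\STATE add to $\KK$ the $M$ sets $K\cup B$, with $|B|=k$ and $B\cap K=\varnothing$, that have the smallest $\hat H_i(K\cup B)$
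\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\bf Removal of Incorrect Candidates}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE Node $i$, the list $\KK$, the last $\lceil\sqrt T\rceil$ transitions
\STATE $\hat N_i\gets$ a set $K\in\KK$ minimizing $\tilde H_i(K)+|K|/\log T$
\end{algorithmic}
\end{algorithm}

We have $|\KK|\le(rM+1)^d$. The running time for all nodes together is therefore $O(n^{r+1}T\log^dT)$.

\begin{remark}
For $r=1$ this is a modification of oCSE. It conditions on the density, keeps the $M$ best extensions instead of one, and uses fresh data in place of a permutation test. Our guarantees concern this modified algorithm.
\end{remark}

\section{The Critical Sample Size}
We can now state the main result. By Lemma~\ref{lem:basic}(a), its two parts meet at $r=d$ and give the threshold~\eqref{eq:intro}.

\begin{theorem}[Critical sample size]\label{thm:main}
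For every $\eps>0$ there are $l$ and $h$, depending only on $\eps,d,q,\delta$, such that the following hold for all rules, all initial states and every sequence $T\to\infty$.
\begin{enumerate}[(a)]
\item (Achievability) Run Algorithms~\ref{alg:1} and~\ref{alg:2} with step size $r$. The expected fraction of nodes $i$ with
\[
\kappa_r(i)\ge\frac{\log n}T+\eps\quad\text{and}\quad\hat N_i\ne N_i
\]
is at most $\eps+o(1)$.
\item (Converse) Take any estimator, with unlimited running time and with knowledge of the rules. The expected fraction of nodes $i$ with
\[
\kappa_d(i)\le\frac{\log n}T-\eps\quad\text{and}\quad\hat N_i=N_i
\]
is at most $\eps+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:est} with $\eps'=\eps/(8\log(q/\delta))<\eps/3$. Call a node \emph{regular} if it has the three properties listed there.

First we prove (a). Put $\lambda=(\log n)/T+\eps$, and let $i$ be regular with $\kappa_r(i)\ge\lambda$. Suppose that $\KK$ contains a proper subset $K$ of $N_i$. Choose $B\subset N_i-K$ with $|B|\le r$ to maximize $C_{B\to i|K}-\lambda|B|$. Since $\kappa_r(i)\ge\lambda$, we may take $B$ nonempty.

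Consider a competitor $K\cup B'$ with $|B'|=|B|$ that has $f\ge1$ nodes outside the ball. Each node lies in at most one branch, so $A(K\cup B')=K\cup B''$ for some $B''\subset N_i-K$ with $|B''|\le|B|-f$. By the choice of $B$,
\[
H_i(K\cup B'')\ge H_i(K\cup B)+f\lambda .
\]
Parts (c) and (b) of Lemma~\ref{lem:est} now give
\[
\hat H_i(K\cup B')\ge H_i(K\cup B)+f\eps-\eps'>\hat H_i(K\cup B).
\]
Thus only subsets of the ball can tie with or beat $K\cup B$. There are at most $M$ of these, including $K\cup B$ itself, so $K\cup B$ is added to $\KK$. Starting from $\varnothing$, we conclude that $N_i\in\KK$ after $d$ rounds.

Taking $K=N_i-\{j\}$ in~\eqref{eq:kappa} shows that $C_{j\to i|N_i-\{j\}}\ge\eps$ for every parent $j$. This causation entropy is at most the largest relative entropy between two rows of $\theta_i$ that differ only in the state of $j$. Because the entries are at least $\delta/q$, every parent has influence at least $c\sqrt\eps$.

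Apply Lemma~\ref{lem:select} to each $K\in\KK$, with $S=\lceil\sqrt T\rceil$ and $\tau=T^{-1/6}$. The total failure probability is $o(1)$. Since $\tau=o(1/\log T)$, a strict superset of $N_i$ loses to $N_i$ because of the penalty. Since $1/\log T\to0$, a set that omits a parent loses by part (b) of that lemma. Hence $\hat N_i=N_i$, which proves (a).

Next we prove (b), by a change of measure of the kind used in channel coding~\cite{PPV}. Condition on the grid and on any private randomness of the estimator. Fix a finite family $\mathcal Q$ of kernels $Q(y|x_A,z)$, $A\subset\{1,\dots,d\}$, with entries at least $\delta/q$, such that every kernel of this kind is within a factor $e^{\eps/4}$ of a member of $\mathcal Q$. Its size is bounded independently of $n$.

Let $i$ be regular with $\kappa_d(i)\le(\log n)/T-\eps$. There is a nonempty $J\subset N_i$ with $C_{J\to i|N_i-J}\le|J|\kappa_d(i)$. Approximate the conditional law of $Y$ given $(\xi_{N_i-J},z)$ by some $Q\in\mathcal Q$. Under $P_i$, the mean of $\log(\theta_i/Q)$ is at most $C_{J\to i|N_i-J}+\eps/4$. This function is bounded in absolute value by $\log(q/\delta)$, so by Lemma~\ref{lem:est}(b) its empirical mean exceeds its mean under $P_i$ by at most $\eps/4$. The last $\lceil\sqrt T\rceil$ transitions contribute $o(T)$. Summing over all observed transitions, we obtain for large $n$
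\begin{equation}\label{eq:density}
\sum_t\log\frac{\theta_i(X^{(i)}_{t+1}|X^{(N_i)}_t)}{Q(X^{(i)}_{t+1}|X^{(N_i-J)}_t,z_t)}\le|J|\Big(\log n-\frac{\eps T}4\Big).
\end{equation}

It remains to show that few nodes can both satisfy~\eqref{eq:density} and be estimated correctly. Fix a state $x$ and a set $U$ of at least $\eps n/2$ nodes. For each $i\in U$, fix a nonempty set $J_i\subset\{1,\dots,d_i\}$ of input positions and a kernel $Q_i\in\mathcal Q$. There are $e^{O(n)}$ choices in all. Let $\mathcal E$ be the event that $X_0=x$ and that every $i\in U$ satisfies $\hat N_i=N_i$ and~\eqref{eq:density} with these choices.

The probability of $\mathcal E$ can only increase if we always start the process at $x$, independently of the wiring. Compare this process with the one in which each $i\in U$ updates according to $Q_i$ instead of $\theta_i$. On $\mathcal E$, the likelihood ratio of the first process to the second is at most $\prod_{i\in U}(ne^{-\eps T/4})^{|J_i|}$.

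In the second process, the nodes $s_a(i)$ with $i\in U$ and $a\in J_i$ are uniform and independent of each other and of the trajectory. On $\mathcal E$, each of them lies in a set $\hat N_i$ of at most $d$ nodes that is determined by the trajectory. So $\mathcal E$ has probability at most $\prod_{i\in U}(d/n)^{|J_i|}$ in the second process. Therefore, for large $n$,
\[
\Pr(\mathcal E)\le\big(de^{-\eps T/4}\big)^{\eps n/2}.
\]
Since $T\to\infty$, the sum over all choices tends to zero. With probability $1-o(1)$, fewer than $\eps n/2$ regular nodes are counted in (b). Adding the nodes that are not regular completes the proof.
\end{proof}

\section{Application to Nonlinear Rules: Analytical Results}
We now evaluate the rates $\kappa_r$ for several classes of rules.

\subsection{Signed Networks and Parity Networks}
A binary analogue of the signed networks of~\cite{STB} has $\X=\{-1,1\}$, $d_i=d$ and
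\[
\theta_i(y|x)=\tfrac12\Big(1+y\tanh\sum_aw_{ia}x_a\Big),\qquad w_{ia}=\pm w .
\]
Fix $d$ and let $w$ be small. The inputs $\xi_j$ have means $O(w)$, and a binary variable with mean $\mu$ has entropy $\log2-\mu^2/2+O(\mu^4)$. Hence $C_{B\to i|K}=|B|w^2/2+O(w^4)$ for disjoint $B,K\subset N_i$, and $\kappa_r(i)=w^2/2+O(w^4)$ for every $r$. With $\rho=w\sqrt d$, Theorem~\ref{thm:main} gives
\[
T_*=\big(1+O(w^2)\big)\frac{2d\log n}{\rho^2},
\]
and greedy search attains this value to leading order. The critical sample size is linear in the degree and decreases with the coupling strength, as in the Gaussian experiments of~\cite{STB}. It also grows with $n$, but only logarithmically. Those experiments fixed a false positive ratio, which is a weaker requirement than finding $N_i$ exactly.

At the other extreme, let $\theta_i(y|x)=\frac12(1+(1-\delta)y\prod_ax_a)$ with $d\ge2$. The inputs have means of size at most $(1-\delta)^l$. As $l$ grows, $\kappa_r\to0$ for $r<d$, while $\kappa_d\to(\log2-h_2(\delta/2))/d$. This is the exclusive-or obstruction for which~\cite{STB} assumes faithfulness. We show next that two broad classes of rules avoid it.

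\subsection{Sign-Consistent and Generic Rules}
\begin{definition}[Sign-consistent rule]
The rule $\theta_i$ is \emph{sign-consistent with strength $w$} if for each $a\le d_i$ there are $E\subset\X$ and $x,x'\in\X$ with the following property. Changing input $a$ from $x'$ to $x$ never lowers the probability of $E$, and raises it by at least $w$ for some setting of the other inputs.
\end{definition}

For two states, this says that each parent is either an activator or an inhibitor. The parents may otherwise interact in any way.

\begin{corollary}[Greedy search]\label{cor:two}
For all $l$ and $h$, the following hold.
\begin{enumerate}[(a)]
\item (Sign-consistent rules) If $\theta_i$ is sign-consistent with strength $w$, then $\kappa_1(i)\ge(\delta/q)^{2d-1}w^2$.
\item (Generic rules) Start from arbitrary rules with entries at least $\delta/q+\sigma$, and fix two states $y_0,y_1$. For each node and each pattern of its $d_i$ inputs, move an independent amount of probability, uniform on $[-\sigma,\sigma]$, from $y_0$ to $y_1$. Then for every $\gamma>0$, outside an expected fraction $\gamma+o(1)$ of the nodes,
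\[
\kappa_1(i)\ge\frac{\delta\sigma^2\gamma^2}{8d^2q^{2d-1}} .
\]
\end{enumerate}
In both cases, for any prescribed positive error fraction, the algorithm with $r=1$ finds the parent sets from $O(\log n)$ samples in time $O(n^2\log n\,(\log\log n)^d)$.
\end{corollary}
\begin{proof}
Fix a value of $z$. Suppose that the laws of $Y$ given $\xi_j=x$ and given $\xi_j=x'$ are at total variation distance at least $v$. Both states have probability at least $\delta/q$, so Pinsker's inequality shows that the mutual information of $Y$ and $\xi_j$ is at least $(\delta/q)v^2$. In case (a) we may take $v=w(\delta/q)^{d-1}$, and Lemma~\ref{lem:basic}(b) gives the claim.

To prove (b), fix $x\ne x'$ and put $v=\gamma\sigma/(2dq^{d-1})$. Call $i$ \emph{weak at $z$} if, for some parent $j$,
\[
\big|\Pr(Y=y_1|\xi_j=x,z)-\Pr(Y=y_1|\xi_j=x',z)\big|\le v .
\]
If the ball of radius $l+1$ about $i$ is a tree, the input laws $g_j(z)$ do not depend on $\theta_i$. The difference above is then affine in the perturbations of $\theta_i$, with one coefficient at least $q^{1-d}$. So $i$ is weak at $z$ with probability at most $dvq^{d-1}/\sigma=\gamma/2$.

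Given the wiring, these events are independent for nodes at distance more than $2l+2$. By Chebyshev's inequality, with probability $1-o(1)$ the fraction of weak nodes is at most $\gamma/2+o(1)$ for each of the finitely many values of $z$. Whatever the sequence $z_t$, at most a fraction $\gamma+o(1)$ of the nodes are then weak at more than half of the times. Every other node has $C_{j\to i|\varnothing}\ge\delta v^2/(2q)$ for all parents $j$, and Lemma~\ref{lem:basic}(b) applies.

For the last statement, let $\kappa$ be the relevant lower bound. Apply Theorem~\ref{thm:main}(a) with $T=\lceil2\log n/\kappa\rceil$ and a small $\eps\le\kappa/2$.
\end{proof}

\subsection{Exact Recovery of the Network}\label{sec:exact}
For sign-consistent rules, the remaining errors can be removed. Once the parents of $j$ are known, the noise in $j$ can be isolated, and this noise reveals the children of $j$.

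\begin{theorem}[Exact recovery]\label{thm:exact}
Suppose that all rules are sign-consistent with strength $w$, and condition the wiring on no node having a repeated parent. There is $C_1=C_1(d,q,\delta,w)$ with the following property. For every $\gamma>0$, an algorithm that knows only $d,q,\delta,w,\gamma$ finds all of $N_1,\dots,N_n$ from $C_1\log n$ transitions, with probability at least $1-\gamma-o(1)$, in time $n^2(\log n)^{O(d)}$.
\end{theorem}
\begin{proof}
The conditioning event has probability at least $c$, so it multiplies all earlier error bounds by at most a constant. For large $C_1$, the following three statements hold with probability $1-o(1)$.

(i) There is a constant $c_1>0$ such that, for every $i$, the set $N_i$ is the unique minimizer of the \emph{score} $\tilde H_i(K)+c_1|K|$ over all $|K|\le d$. Here $\tilde H_i$ uses the whole trajectory. This follows from Lemma~\ref{lem:select} with $c_1=cw^2/(2d)$, a small constant $\tau$, and a union bound.

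(ii) Say that $j$ \emph{points to $i$ given $K$} if, for some $E\subset\X$, states $x,x'$ and pattern $k$, the frequencies of $X^{(i)}_{t+1}\in E$ among the times with $(X^{(K)}_{t-1},X^{(j)}_t)=(k,x)$ and with $(X^{(K)}_{t-1},X^{(j)}_t)=(k,x')$ differ by more than $\frac12w(\delta/q)^{d-1}$. Then, for all $i$ and $j$, node $j$ points to $i$ given $N_j$ if and only if $j\in N_i$.

To see this, put $\varphi_t(x)=\Pr(X^{(i)}_{t+1}\in E\,|\,X_{t-1},X^{(j)}_t=x)$. Given $X_{t-1}$, the state $X^{(j)}_t$ is independent of the other nodes, and its law depends only on $X^{(N_j)}_{t-1}$. Apply Azuma's inequality separately to even and odd times. It shows that each frequency is within an arbitrarily small constant of the average of $\varphi_t(x)$ over the times with $X^{(N_j)}_{t-1}=k$. This set of times does not depend on $x$. If $j\notin N_i$, then $\varphi_t$ is constant in $x$. If $j\in N_i$, sign-consistency provides $E,x,x'$ with $\varphi_t(x)-\varphi_t(x')\ge w(\delta/q)^{d-1}$ for all $t$.

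(iii) Every node has at most $\log n$ children. Also, for a constant $\eps_0>0$, every nonempty set $U$ of at most $\eps_0n$ nodes contains fewer than $\frac32|U|$ links. The first claim is a binomial tail bound. The second fails for sets of size $k$ with probability at most
\[
\binom nk2^{dk}(k/n)^{3k/2}\le\big(e2^d\sqrt{k/n}\big)^k,
\]
and the sum over $1\le k\le\eps_0n$ tends to zero when $\eps_0$ is small.

Run the algorithm of Corollary~\ref{cor:two}(a), and let $U$ be the set of nodes with $\hat N_i\ne N_i$. Choose $\eps$ small in terms of $\gamma$ and $\eps_0$, which does not change the required sample size. By Markov's inequality, $|U|\le\eps_0n$ with probability at least $1-\gamma-o(1)$.

Now repeat the following round. For each $j$, find the nodes to which it points given $\hat N_j$, and discard $j$ if there are more than $\log n$ of them. The \emph{list} of $i$ consists of the remaining nodes that point to $i$. If it has at most $d+10\log n$ entries, replace $\hat N_i$ by the set of lowest score among $\hat N_i$ itself and all sets of at most $d$ nodes having at most one node off the list. A round takes time $n^2(\log n)^{O(d)}$.

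By (i), correct estimates stay correct. By (ii) and (iii), a node outside $U$ appears on exactly the lists of its children. The nodes of $U$ contribute at most $|U|\log n$ entries, so at most $|U|/10$ lists are too long. A node with a short list and at most one parent in $U$ becomes correct, by (i). By (iii), at most $\frac34|U|$ nodes of $U$ have two or more parents in $U$. Each round therefore multiplies $|U|$ by at most $0.85$, and $U$ is empty after $O(\log n)$ rounds.
\end{proof}

\section{Discussion and Conclusion}
Causation entropy was introduced as a test statistic. Theorem~\ref{thm:main} gives it an operational meaning on sparse random networks. Naming one parent among $n$ nodes takes $\log n$ units of information, and causation entropy is the exact rate at which a trajectory supplies them. The only correction required by feedback and nonstationarity is to condition on a past value of the density. For generic and for sign-consistent rules, a greedy search is at once model-free, nearly quadratic in time and logarithmic in data.

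Several problems remain open. Our model has finitely many states, bounded in-degree, a positive noise level and uniformly random wiring. It does not include the Gaussian process of~\cite{STB}, or networks in which most nodes depend on their own past. The results are asymptotic, and the proof gives no useful bound on how large $n$ must be. Finally, for $r<d$ we show only that $\log n/\kappa_r$ samples suffice. When $\kappa_1<\kappa_d$, we do not know whether an algorithm running in nearly quadratic time can reach the critical sample size.

\appendix
\section{Proof of the Loss of Memory}\label{app:A}
The proof of Proposition~\ref{prop:memory} has three ingredients. A first-moment count, like those behind the entropy inequalities of~\cite{BS}, bounds the dependence between the trajectories of a node's parents. Conditioning on a few random times, a form of the pinning argument of~\cite{Montanari}, turns this bound into approximate independence. The noise then contracts maximal correlation. This shows that trajectories carry little information, which in turn makes the first bound nearly zero.

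\subsection{Counting Labelings}
Give the nodes colors $c_i$ from a fixed finite set, chosen before the wiring. The \emph{type} of a labeling $V\in\Lambda^n$, with $\Lambda$ finite, is the empirical law of $(c_i,V_i,V_{s_1(i)},\dots,V_{s_d(i)})$. For a law $\nu$ of $(c,V,V^1,\dots,V^d)$, define
\[
D_\nu=D\big(\nu_{c,V^1,\dots,V^d}\,\big\|\,\nu_c\otimes\nu_V^{\otimes d}\big),\qquad
\Psi(\nu)=H(V|c,V^1,\dots,V^d)-D_\nu .
\]
The function $\Psi$ is upper semicontinuous.

\begin{lemma}[Number of labelings]\label{lem:count}
With probability $1-o(1)$, for every $\nu$ the number of labelings of type $\nu$ is at most $\exp(n\Psi(\nu)+\sqrt n)$.
\end{lemma}
\begin{proof}
We use the method of types~\cite{CT}. At most $e^{nH(V|c)}$ labelings have the correct joint type with the colors. For each of them, the vectors $(V_{s_a(i)})_{a\le d}$ are independent with law $\nu_V^{\otimes d}$. So the labeling has type $\nu$ with probability at most $e^{-nD(\nu\|\nu_{c,V}\otimes\nu_V^{\otimes d})}$. The relative entropy in the exponent equals $I(V;V^1,\dots,V^d|c)+D_\nu$. Hence the expected number of labelings of type $\nu$ is at most $e^{n\Psi(\nu)}$. Markov's inequality and a union bound over the polynomially many types finish the proof.
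\end{proof}

\subsection{The Limiting Tree}
It suffices to prove Proposition~\ref{prop:memory} at the single time $t=L_0$, since $m$ can be replaced by $F^{t-L_0}m$. Fix $L$, and suppose that the bound fails at $t=L$ with probability not tending to zero. We shall reach a contradiction if $L$ is large enough in terms of $l,\eta,d,q,\delta$.

Let $c^b(\theta)$ be the dyadic cell of level $b$ containing the rule $\theta$. We record each rule together with its sequence of cells. By a diagonal argument, along a subsequence we can choose deterministic wirings, and vectors $m$ violating the bound, such that:
\begin{enumerate}[(i)]
\item inequality~\eqref{eq:bias} holds;
\item for each $R$, only $o(n)$ balls of radius $R$ fail to be trees, and only $o(n^2)$ pairs of nodes are within distance $R$;
\item for each $b$ and each finite $\Lambda$, the bound of Lemma~\ref{lem:count} with colors $c^b(\theta_i)$ holds for all large $n$.
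\end{enumerate}

Let $v$ range over the words in the letters $1,\dots,d$. These form a tree in which the parents of $v$ are $v1,\dots,vd$. Put $s_\varnothing(i)=i$ and $s_{va}(i)=s_a(s_v(i))$. For a uniformly random node $i$, consider the array of rules $\theta_{s_v(i)}$ and vectors $(F^tm)_{s_v(i)}$, $0\le t\le L$. By compactness, along a further subsequence it converges in law to an array $(\theta_v,Z_v(t))$ with
\[
Z_v(t+1)=F_{\theta_v}(Z_{v1}(t),\dots,Z_{vd}(t)).
\]

Given this array, run two independent copies of the dynamics on the tree, each from the product law $\bigotimes_vZ_v(0)$. Let $W_v(t)\in\X^2$ be the pair of states at $v$. Given the array, $W_v(t)$ has law $Z_v(t)^{\otimes2}$, and the families of variables with different values of $t+|v|$ are independent. In particular, at any one time all the $W_v(t)$ are independent. We omit the subscript at the root.

For a set $P$ of times and $j\ge0$, write
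\[
B_j(P)=(W_v(t))_{|v|=j,\,t\in P},\qquad U_j(P)=\big((\theta_v)_{|v|<j},B_j(P)\big).
\]
Let $U_j^a(P)$ be the same object for the subtree at the word $a$. Then $U_{j+1}(P)=(\theta,U^1_j(P),\dots,U^d_j(P))$. Define
\begin{align*}
G_j(P)&=D\big(\law U_{j+1}(P)\,\big\|\,\law\theta\otimes(\law U_j(P))^{\otimes d}\big),\\
\Gamma(s)&=H\big(W(s)\,\big|\,W(s+1),\dots,W(L)\big)-H\big(W(s)\,\big|\,Z\big).
\end{align*}
The variables $W(s)$ are independent given $Z$, so the chain rule gives
\begin{equation}\label{eq:sum}
\sum_{s=0}^L\Gamma(s)=I(W;Z),\qquad\Gamma(0)\le2\log q .
\end{equation}

\begin{lemma}[Dependence between parents]\label{lem:budget}
If $P\subset\{s,\dots,L\}$, then $G_j(P)\le\Gamma(s)$ for every $j$. In particular, $\Gamma(s)\ge0$.
\end{lemma}
\begin{proof}
On the finite network, run two independent copies of the dynamics from time $s$ to time $L$, each from the product law $F^sm$. Color node $i$ by $c^b(\theta_i)$. Label it by the colors of the nodes $s_v(i)$ with $|v|<j$ and the paths of the nodes $s_v(i)$ with $|v|\le j$. This random labeling carries the same information as the collection of all paths. By the chain rule and (ii), its entropy divided by $n$ tends to
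\[
\mathsf h=H(W(s)|Z)+\sum_{t=s}^{L-1}H\big(W(t+1)\,\big|\,\theta,B_1(\{t\})\big).
\]

By (ii) and Chebyshev's inequality, the type of the labeling converges in probability to the law $\nu$ of the corresponding variables on the tree. So, for every neighborhood of $\nu$, the entropy is at most $o(n)$ plus the logarithm of the number of labelings with type in that neighborhood. By (iii) and upper semicontinuity, $\mathsf h\le\Psi(\nu)$.

Given $c,V^1,\dots,V^d$, the only undetermined part of $V$ is the path of the root. Revealing its time $s$ last, we get
\[
H(V|c,V^1,\dots,V^d)\le\sum_{t=s}^{L-1}H\big(W(t+1)\,\big|\,c^b(\theta),B_1(\{t\})\big)+H\big(W(s)\,\big|\,W(s+1),\dots,W(L)\big).
\]
As $b\to\infty$, the sum converges to the sum in $\mathsf h$. Thus $\limsup_bD_\nu\le\Gamma(s)$. By data processing, $D_\nu$ is at least the version of $G_j(P)$ in which rules are replaced by their cells of level $b$. This version increases to $G_j(P)$ as $b\to\infty$.
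\end{proof}

\subsection{Contraction}
Let $l\ge1$, $P\subset\{1,\dots,L\}$ and $t\notin P$, with $t\le L-l$. Let $\pi(\cdot|y)$ be the law of $W(t)$ given that the values of $W$ at the times in $P$ are $y$. Its two marginals are equal, and we denote them by $\bar\pi(\cdot|y)$.

Place the vector $\bar\pi(\cdot|W_v(P))$ at each word $v$ of length $l$, and apply the maps $F_{\theta_v}$ successively down to the root. Call the result $\zeta_{P,t}$. It is a function of $U_l(P)$. Define
\[
\Delta(P,t)=\sum_{j<l}\big[G_j(P\cup\{t\})-G_j(P)\big],\qquad
\omega_0=0,\quad\omega_{j+1}(x)=\sqrt x+d\sqrt{3\omega_j(x)} .
\]
Each $\omega_j$ is continuous, concave, nondecreasing and zero at zero.

\begin{lemma}[Prediction of the root]\label{lem:contract}
We have $\E\|Z(t+l)-\zeta_{P,t}\|_2^2\le(1-\delta)^l+4\,\omega_l(\Delta(P,t))$.
\end{lemma}
\begin{proof}
Let $\lambda_j(\cdot|U_j(P))$ be the conditional law of $B_j(\{t\})$ given $U_j(P)$. Let $f_j(U_j(P))$ be its total variation distance from $\bigotimes_{|v|=j}\pi(\cdot|W_v(P))$, and put $e_j=\E f_j(U_j(P))$. Then $e_0=0$. By the chain rule,
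\[
G_j(P\cup\{t\})-G_j(P)=\E\,D\Big(\lambda_{j+1}(\cdot|U_{j+1}(P))\,\Big\|\,\bigotimes_{a\le d}\lambda_j(\cdot|U^a_j(P))\Big)\ge0 .
\]
Inequality~\eqref{eq:bias} passes to the limit for continuous functions, and then to bounded measurable ones by approximation. Since $0\le f_j\le1$, it gives $\E f_j(U_j^a(P))\le\sqrt{3e_j}$. Pinsker's inequality and the triangle inequality now yield $e_{j+1}\le\sqrt{\Delta(P,t)}+d\sqrt{3e_j}$ for $j<l$. Hence $e_l\le\omega_l(\Delta(P,t))$.

Condition on $U_l(P)$, and suppose for the moment that the pairs in $B_l(\{t\})$ are exactly independent with laws $\pi(\cdot|W_v(P))$. We claim that the two coordinates $X,X'$ of $W(t+l)$ then have maximal correlation at most $(1-\delta)^l$. Here the maximal correlation is the largest correlation between a function of $X$ and a function of $X'$.

We use Witsenhausen's theorem~\cite{Wits}: for independent pairs $(\xi_a,\xi'_a)$, the maximal correlation of the two vectors $\xi,\xi'$ is the largest of the maximal correlations of the pairs. Write a rule as $\theta=\delta\cdot\mathrm{uniform}+(1-\delta)\theta'$, where $\theta'$ is a kernel. Let $Y$ and $\tilde Y$ be the outputs of $\theta$ and $\theta'$ on the input $\xi$. For every function $\phi$,
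\[
\operatorname{Var}\E[\phi(Y)|\xi]\le(1-\delta)^2\operatorname{Var}\phi(\tilde Y)\le(1-\delta)\operatorname{Var}\phi(Y).
\]
The two copies use independent noise, so each level of the tree multiplies the largest maximal correlation by at most $1-\delta$. This proves the claim.

Write $\zeta=\zeta_{P,t}$ and $\psi=\sum_y(\mathbf 1_{X=y}-\zeta(y))(\mathbf 1_{X'=y}-\zeta(y))$, so that $|\psi|\le2$. Under the independence hypothesis, $X$ and $X'$ both have law $\zeta$, and the claim gives $\E\psi\le(1-\delta)^l$. Without the hypothesis, we therefore have $\E\psi\le(1-\delta)^l+4e_l$. On the other hand, $t\notin P$, so given the array and $B_l(P)$ the states $X$ and $X'$ are independent with law $Z(t+l)$. Thus $\E\psi=\E\|Z(t+l)-\zeta\|_2^2$.
\end{proof}

\begin{lemma}[Trajectories carry little information]\label{lem:low}
For every $\eta_1>0$ there is $L_1=L_1(\eta_1,d,q,\delta)$ such that $I(W;Z)\le\eta_1L$ whenever $L\ge L_1$.
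\end{lemma}
\begin{proof}
Fix a depth $l'$ and an integer $k$, let $L>l'+k$, and use Lemma~\ref{lem:contract} with $l'$ in place of $l$. Reveal the times $1,\dots,L-l'$ in a uniformly random order. By Lemma~\ref{lem:budget} and~\eqref{eq:sum}, the first $k$ increments of $\sum_{j<l'}G_j$ add up to at most $2l'\log q$. So there is a set $P$ of fewer than $k$ times such that the average of $\Delta(P,t)$ over $t\in\{1,\dots,L-l'\}-P$ is at most $2l'(\log q)/k$.

Round the rules in $U_{l'}(P)$ to a finite set of rules, fine enough that each $\zeta_{P,t}$ moves by at most $1/k$ in Euclidean norm. Call the results $\tilde U$ and $\tilde\zeta_t$. The number of values of $\tilde U$ is bounded independently of $L$. Each $\tilde\zeta_t$ is a function of $\tilde U$ with entries at least $\delta/q$.

For $t\notin P$, the pair $W(t+l')$ has law $Z(t+l')^{\otimes2}$ given the array and $B_{l'}(P)$. Using $\tilde\zeta_t^{\otimes2}$ as its predicted law, we get
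\[
H(W(t+l')|\tilde U)-H(W(t+l')|Z)\le2\,\E D\big(Z(t+l')\,\|\,\tilde\zeta_t\big)\le\frac{2q}\delta\,\E\|Z(t+l')-\tilde\zeta_t\|_2^2 .
\]
At most $l'+k$ times are not covered by this bound, and each contributes at most $2\log q$. Now use $H(W)\le H(\tilde U)+\sum_tH(W(t)|\tilde U)$, Lemma~\ref{lem:contract} and the concavity of $\omega_{l'}$. They give
\[
\frac{I(W;Z)}L\le\frac{4q}\delta\Big[(1-\delta)^{l'}+4\,\omega_{l'}\Big(\frac{2l'\log q}k\Big)+\frac1{k^2}\Big]+\frac{C(l',k)}L,
\]
where $C(l',k)$ does not depend on $L$. Choose $l'$, then $k$, then $L_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
Choose $\eta_1$ with $4\omega_l(2l\eta_1)<\eta$, and let $L\ge\max(2l,L_1)$. By Lemma~\ref{lem:low} and~\eqref{eq:sum}, some $s\le L/2$ has $\Gamma(s)\le2\eta_1$. Take $P=\varnothing$ and $t=L-l\ge s$. Lemma~\ref{lem:budget} gives $\Delta(\varnothing,t)\le2l\eta_1$, so by Lemma~\ref{lem:contract},
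\[
\E\|Z(L)-\zeta_{\varnothing,L-l}\|_2^2<(1-\delta)^l+\eta .
\]
For $P=\varnothing$, the vector placed at each word of length $l$ is $\E Z(L-l)$, which is the limit of $\overline{F^{L-l}m}$. The left side is therefore the limit of
\[
\frac1n\sum_i\big\|(F^Lm)_i-g_i\big(\overline{F^{L-l}m}\big)\big\|_2^2 .
\]
This contradicts the choice of the vectors $m$. Hence the proposition holds with $L_0=L$.
\end{proof}

\end{document}
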